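# Quasi-Linear Erasure Decoding of Hermitian Codes Based on Cartier Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermitian codes can be encoded in quasi-linear time, but the known decoders need about $n^{(\omega+2)/3}$ operations to correct a constant fraction of erasures. Here $n$ is the code length and $\omega$ is the exponent of matrix multiplication. This paper closes that gap. We give a Las Vegas algorithm that corrects every pattern of fewer erasures than the designed distance, in every one-point Hermitian code, with $n(\log n)^{O(1)}$ expected field operations. It works in all characteristics and uses no precomputation. The main tool is an effective form of Cartier descent, which divides an ideal class by the characteristic and shortens its description at the same time. In fixed characteristic, the result extends to the Artin–Schreier curves $A(y)=B(x)$, including the norm–trace curves. For these curves we also obtain a group law on the Jacobian whose cost is quasi-linear in the genus.

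## I. Introduction

Algebraic geometry (AG) codes, introduced by Goppa [1], can be much longer than Reed–Solomon (RS) codes over the same alphabet. The most studied examples are the Hermitian codes [2]. They have length $n=q^3$ over $\mathbb F_{q^2}$ and consist of the values of the functions of pole order at most $m$ on the curve $y^q+y=x^{q+1}$. Any $m+1$ symbols determine a codeword, and recovering it is the erasure decoding problem. For RS codes this is polynomial interpolation, which has long been solvable in quasi-linear time [3]. To our knowledge, no such algorithm was known for Hermitian codes. We measure cost in operations of a finite field $\mathbb F$, and $\tilde O(N)$ stands for $N(\log N+\log|\mathbb F|)^{O(1)}$. Our randomized algorithms are always correct, and their costs are expected values.

Fast algorithms are available when the points form complete fibres over the $x$-line. Beelen *et al.* [4] gave quasi-linear encoding and unencoding on such sets, and Li *et al.* [5] encoded several families in $O(n\log n)$ operations. Erasures destroy this structure.

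The fastest general decoders reduce polynomial matrices. Nielsen and Beelen [6] obtained the bound $\tilde O(n^{(\omega+2)/3})$ for Hermitian codes, and this approach was extended to arbitrary AG codes in [7]–[9]. The exponent would be $4/3$ even if $\omega=2$. Li [10] recently gave a decoder with cost $\tilde O((e+1)n)$ for $e$ errors, which is quadratic when $e$ is proportional to $n$.

In this paper, we show that a Hermitian codeword can be recovered from any $m+1$ symbols in $\tilde O(n)$ operations, for every prime power $q$ and every $m<n$ (Theorem 2). This is optimal up to logarithmic factors. Arbitrary values on an arbitrary set of code positions can be interpolated at the same cost (Theorem 3). We describe an ideal of the coordinate ring by a $2\times2$ matrix and shorten this matrix with the Cartier operator. Each shortening divides the ideal class by the characteristic $p$. On the Hermitian curve, the class returns to itself after logarithmically many divisions. For fixed $p$, norm relations can replace this periodicity. This extends both theorems to Artin–Schreier curves and gives quasi-linear arithmetic in their Jacobians (Theorem 4).

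Section II develops the descent algorithm, and Section III builds the decoder on it. Section IV compares the bounds with earlier ones, and Section V lists what remains open. General Artin–Schreier curves are treated in the Appendix.

## II. Cartier Descent

Let $\mathbb F$ be a finite field of characteristic $p$, and let $V\subseteq\mathbb F$ be an $\mathbb F_p$-subspace with $a=p^h>1$ elements. The polynomial $A(y)=\prod_{v\in V}(y-v)$ is additive, and its derivative is a nonzero constant $a_0$. Let $B\in\mathbb F[x]$ be monic of degree $b\ge2$, with $p\nmid b$. Put
$$R=\mathbb F[x,y]/(A(y)-B(x)),\qquad \gamma=ab .$$
The ring $R$ is a Dedekind domain. The curve has a single place at infinity, which is rational, and its genus satisfies $2g=(a-1)(b-1)$ [2, Sec. 6.4]. Hence $2g+a\le\gamma\le8g$. We write $\deg f$ for the pole order at infinity, so $\deg x=a$ and $\deg y=b$. The class group $\mathrm{Cl}(R)$ is the finite group of $\mathbb F$-points of the Jacobian, and we write it additively.

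We consider two cases. In the *Hermitian case*, $A=y^q+y$, $B=x^{q+1}$ and $\mathbb F\supseteq\mathbb F_{q^2}$, and all implied constants are absolute. In the *case of fixed $p$*, the curve is arbitrary and the constants may depend on $p$. We freely use fast univariate polynomial and power series arithmetic [3]. A $p$th root in $\mathbb F$ costs $O(\log|\mathbb F|)$ multiplications.

### A. Expansions at Infinity

Let $K=\mathbb F((1/T))$. Put $y=T^b$ and $\xi=A(y)^{1/b}=T^aE(y)$, where $E\in1+y^{-1}\mathbb F[[y^{-1}]]$. Define $x\in K$ by inverting the series $\xi=B(x)^{1/b}=x+\cdots$. This embeds $R$ in $K$, and $\deg$ becomes the degree in $T$.

A series is known *to precision $\nu$* if its terms of degree at least $-\nu$ are known. It is known *to relative precision $\nu$* if it is known up to a factor $1+\eta$ with $\deg\eta\le-\nu$.

Among the monomials $x^iy^j$ with $i\in\mathbb Z$ and $0\le j<a$, there is exactly one of each integer degree. Thus every $u\in K$ has a unique expansion in them. Let $\lfloor u\rfloor\in R$ be the part with $i\ge0$, and let $\{u\}=u-\lfloor u\rfloor$. Then
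$$\deg\{u\}\le2g-1,\qquad \lfloor f+\varepsilon\rfloor=f\quad\text{if } f\in R,\ \deg\varepsilon<0. \tag{1}$$

**Lemma 1.** Let $N\ge\gamma$. A series of degree at most $N$, known to precision $N$, can be converted between the monomials $x^iy^j$ and the powers of $T$ in $\tilde O(N)$ operations.

*Proof:* We pass through four families:
$$x^iy^j,\quad \xi^iy^j\quad(i\in\mathbb Z,\ 0\le j<a),\qquad\quad \xi^iy^j,\quad T^{ai}y^j\quad(0\le i<b,\ j\in\mathbb Z).$$
Each has one element of every degree, so the conversions respect precision. The last family consists of the powers of $T$.

The first conversion consists of $a$ compositions of series of length $O(N/a)$. Composition, and hence reversion, of power series of length $\nu$ costs $\tilde O(\nu)$ over any field [11]. Since $\xi^b=A(y)$, the second conversion consists of $b$ conversions to or from radix $A(y)$, each of length $O(N/b)$. The third consists of $b$ multiplications by powers of $E^{\pm1}$, each of length $O(N/b)$. ∎

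In particular, $f_1f_2$ and $\lfloor f_1/f_2\rfloor$ cost $\tilde O(N+\gamma)$ for $f_1,f_2\in R$ of degree at most $N$.

Let $\delta=T\,d/dT$. The identity $a_0\,\delta y=B'(x)\,\delta x$ gives $\deg\delta x=1-2g$. The derivation $\partial=(\delta x)^{-1}\delta$ satisfies $\partial x=1$. Since $x$ is not a $p$th power, each $u\in K$ can be written uniquely as $u=\sum_{i<p}x^iu_i^p$.

*Definition 1:* The Cartier operator is the additive map $C(u)=u_{p-1}$.

We use two classical facts [12], [13]. The map $u\,dx\mapsto C(u)\,dx$ does not depend on the separating element $x$, and it fixes logarithmic differentials. Thus
$$C(z^pu)=zC(u),\qquad C(x^{p-1}u^p)=u,\qquad C(\partial u/u)=\partial u/u. \tag{2}$$
Moreover, if $u\,\delta x=\sum_dc_dT^d$, then $C(u)\,\delta x=\sum_dc_{pd}^{1/p}T^d$. We compute $C$ by this formula. It also shows that
$$\deg C(u)\le 2g-1+\frac{\deg u-(2g-1)}p\le\frac{\deg u}p+2g. \tag{3}$$

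Write $y=B/a_0+L(y)$, where $L(y)=y-A(y)/a_0$. The polynomial $L$ is additive and is a $p$th power. So $R$ is generated by $x$ and the $p$th powers, and therefore $C(R)\subseteq R$. For a fractional ideal $I$, the $p$th powers of its elements generate $I^p$. It follows that
$$I^p=\Big\{\sum_{i<p}x^iu_i^p:\ u_i\in I\Big\}. \tag{4}$$

Let $\kappa$ be the largest base-$p$ digit sum of an exponent occurring in $B$. It equals $2$ in the Hermitian case and is $O(\log b)$ for fixed $p$.

**Lemma 2.** If $f\in R$, $\deg f\le N$ and $\ell>\log_p(N+1)+1+\kappa h$, then $C^\ell(f)=0$. Consequently, $|\mathrm{Cl}(R)|$ is prime to $p$.

*Proof:* We may take $f=x^iy^j$ with $i\le N$ and $j<a$. Substituting $y=B/a_0+L(y)$ into itself gives $y=\Lambda(B)+z^{p^\ell}$, where $\Lambda$ is an additive polynomial and $z\in R$. By (2), it suffices to show that $C^\ell$ annihilates $x^i\Lambda(B)^{j'}$ for all $j'<a$.

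The power $\Lambda(B)^{j'}$ is a product of at most $(p-1)h$ polynomials of the form $\Lambda(B)^{p^r}$. All exponents in these polynomials have digit sum at most $\kappa$. Digit sums are subadditive, so every exponent $d$ in $x^i\Lambda(B)^{j'}$ has digit sum less than $(p-1)\ell$. Hence $d\not\equiv-1\pmod{p^\ell}$, and $C^\ell(x^d)=0$.

Now suppose that $I^p=(f)$. By (4), $f=\sum x^iu_i^p$ with $u_i\in I$, and so $\partial f\in I^p$. Then $\partial f/f$ lies in $R$ and is fixed by $C$, so it is zero. Therefore $f=u_0^p$ and $I=(u_0)$. ∎

Thus every class $c$ has a unique quotient $c/p$.

### B. Canonical Modules and Their Presentations

Let $e=|\mathrm{Cl}(R)|$. Put $\deg I=\dim_{\mathbb F}R/I$ for nonzero integral ideals, and extend this additively to fractional ideals. The ideal $I^e$ has a unique generator with leading term $T^{e\deg I}$. As $p\nmid e$, this generator has a unique $e$th root $\Phi_I\in K$ with leading term $T^{\deg I}$. We have $\Phi_{IJ}=\Phi_I\Phi_J$, and $\Phi_{(f)}$ is a constant multiple of $f$. The algorithms never need the value of $e$.

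*Definition 2:* The canonical module of a class $c$ is $M_c=\Phi_I^{-1}I\subset K$, where $I$ is any ideal in $c$.

**Lemma 3.** The following statements hold.

1. $M_0=R$ and $M_cM_{c'}=M_{c+c'}$.
2. Nonzero elements of $M_c$ have nonnegative degree, and every degree $d\ge2g$ occurs.
3. $C(M_c)=M_{c/p}$ and $\partial M_c\subseteq M_c$.

*Proof:* Statement 1 follows from the multiplicativity of $\Phi$. A nonzero $f\in I$ has $\deg f\ge\deg I$, and the rest of Statement 2 is the Riemann–Roch theorem. Dividing (4) by $\Phi_I^p$ shows that $M_c$ consists of the sums $\sum_{i<p}x^iu_i^p$ with $u_i\in M_{c/p}$. This gives Statement 3. ∎

*Definition 3:* A presentation of size $N$ is a matrix $\Pi\in R^{2\times2}$ of determinant zero, with nonzero entries of degree at most $N$, together with $U_1,U_2\in R$ of degree at most $N+2g$ such that
$$U_1\Pi_{11}+U_2\Pi_{22}=1. \tag{5}$$
Its class is the class $c$ of the ideal $I=(\Pi_{11},\Pi_{21})$. It is *small* if $N\le5\gamma$.

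By (5), $I^{-1}=(1,\Pi_{12}/\Pi_{11})$. Setting $s_i=\Pi_{i1}/\Phi_I$ and $t_j=\Phi_I\Pi_{1j}/\Pi_{11}$, we obtain
$$\Pi_{ij}=s_it_j,\qquad M_c=Rs_1+Rs_2,\qquad M_{-c}=Rt_1+Rt_2 .$$
Conversely, suppose that $\Pi_{ij}=s_it_j$ with $s_i\in M_{c'}$ and $t_j\in M_{-c'}$. Then (5) forces the $s_i$ to generate $M_{c'}$, so $I=t_1M_{c'}$ and $c'=c$. As the units of $R$ are constants, the factorization is unique up to $(s,t)\mapsto(\alpha s,t/\alpha)$ with $\alpha\in\mathbb F^*$.

We call $s_i,t_j$ the *factors* of $\Pi$. Their degrees lie in $[0,N]$. They are not part of the input, and Lemma 7 will show how to compute them.

The norm of $f\in R$ is $\prod_{v\in V}f(x,y+v)\in\mathbb F[x]$. A presentation is *separated* if $\Pi_{11}$ and $\Pi_{22}$ have coprime norms. The next two lemmas construct such presentations.

**Lemma 4.** Let $f_1,f_2\in R$ be nonzero of degree at most $N$. In $\tilde O(p(N+\gamma))$ operations, one can decide whether their norms are coprime. If they are, one can also find $U_1,U_2$ of degree at most $N+2g$ with $U_1f_1+U_2f_2=1$.

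*Proof:* We use recursion on $h$, allowing $h=0$. In that case $R=\mathbb F[x]$, and the fast extended Euclidean algorithm applies.

Otherwise, take $0\ne v\in V$ and put $y_1=y^p-v^{p-1}y$. The invariants of $y\mapsto y+v$ form the ring $R_1=\mathbb F[x,y_1]$. It is of the same type as $R$, with $a/p$ in place of $a$. Let
$$f_i^\#=\prod_{j=1}^{p-1}f_i(x,y+jv).$$
Then $f_if_i^\#$ lies in $R_1$, has degree at most $N$ in that ring, and has the same norm to $\mathbb F[x]$ as $f_i$. Taylor shifts, a product tree and radix conversion compute it in $\tilde O(p(N+\gamma))$ operations.

Solve the problem for $f_1f_1^\#$ and $f_2f_2^\#$ in $R_1$, and multiply the two coefficients by $f_1^\#$ and $f_2^\#$. This gives $\tilde U_1f_1+\tilde U_2f_2=1$ with $\deg\tilde U_i=O(p(N+\gamma))$. Put
$$Q=\lfloor\tilde U_1/f_2\rfloor,\qquad U_1=\tilde U_1-Qf_2,\qquad U_2=\tilde U_2+Qf_1 .$$
By (1), $\deg U_1<\deg f_2+2g$. The identity $U_2f_2=1-U_1f_1$ then gives $\deg U_2\le N+2g$. There are $h\le\log_2\gamma$ levels of recursion. ∎

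**Lemma 5.** Let $X\subset M_c$ and $Y\subset M_{-c}$ be finite-dimensional $\mathbb F$-spaces that generate these modules. Suppose that $\deg(st)\le N$ for all $s\in X$ and $t\in Y$. Choose $s_1,s_2\in X$ and $t_1,t_2\in Y$ independently and uniformly. With probability at least $1-(2aN+4)/|\mathbb F|$, all four are nonzero and the norms of $s_1t_1$ and $s_2t_2$ are coprime.

*Proof:* Each element is zero with probability at most $1/|\mathbb F|$. Fix $s_1t_1\ne0$. Its norm lies in at most $aN$ maximal ideals $\mathfrak p$ of $R$. For each of them, $X\not\subseteq\mathfrak pM_c$ and $Y\not\subseteq\mathfrak pM_{-c}$. Hence $s_2t_2\in\mathfrak p$ with probability at most $2/|\mathbb F|$. The set of these ideals is stable under $V$. So if $s_2t_2$ avoids all of them, its norm does too. ∎

Every size $N$ used below is polynomially bounded in the input length and $\gamma$. At the start of a computation, we replace $\mathbb F$ by an extension of logarithmic degree so that $|\mathbb F|\ge4aN+8$ for all these sizes. This does not change the $\tilde O$ bounds, and each trial in Lemma 5 then succeeds with probability at least $1/2$.

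### C. The Descent Algorithm

We want to apply $C$ to the factors of $\Pi$, which are unknown. By (2), it is enough to know them up to a $p$th power.

**Lemma 6.** Given a presentation of size $N$, one can compute to relative precision $\nu$ a series $\hat s_1=s_1/z^p$, for some $z\in K^*$, with $0\le\deg\hat s_1<p$. The cost is $\tilde O(N+\nu+p\gamma)$.

*Proof:* We first find $\lambda=\partial s_1/s_1$. Let $\varphi=\Pi_{21}/\Pi_{11}=s_2/s_1$, and put
$$\rho=U_2\Pi_{22}\,\partial\varphi/\varphi,\qquad \theta=U_1t_1\partial s_1+U_2t_2\partial s_2 .$$
The series $\rho$ can be computed from the input, and $\theta\in R$ by Lemma 3. By (5), $\theta=\lambda+\rho$. Both $\theta$ and $\rho$ have degree at most $2N+4g$, because $\deg(\partial u/u)<2g$ for all $u\ne0$.

Since $C(\lambda)=\lambda$, we have
$$\theta-C(\theta)=\rho-C(\rho).$$
The left side lies in $R$. By (1) and (3), we obtain it exactly from the expansion of $\rho$ to precision $2pg$. Lemma 2 now gives
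$$\theta=\sum_{i<\ell}C^i\big(\rho-C(\rho)\big)$$
for a polylogarithmic $\ell$. Every term lies in $R$ and has degree at most $2N+4g$. Each is obtained exactly from the previous one, expanded to precision $2pg$. Thus we can compute $\theta$, and then $\delta s_1/s_1=(\theta-\rho)\,\delta x$ to precision $2\nu$.

Next, we use Newton iteration. We maintain a known series $w$ such that $s_1=wz^p(1+\eta)$ for some $z$ and some $\eta$ with $\deg\eta\le-j$. The constant term of $\delta s_1/s_1$ is the residue $d\in[0,p)$ of $\deg s_1$ modulo $p$. So we start with $w=T^d$ and $j=1$.

The known series $\delta s_1/s_1-\delta w/w=\delta\eta/(1+\eta)$ agrees with $\delta\eta$ in all degrees greater than $-2j$. Split the terms of $\eta$ in these degrees as $\eta_0+\eta_1$, where $\eta_1$ collects the exponents divisible by $p$. We can read off $\eta_0$, and
$$1+\eta=(1+\eta_0)(1+\eta_1)(1+\eta'),\qquad\deg\eta'\le-2j .$$
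The factor $1+\eta_1$ is a $p$th power. We may therefore replace $w$ by $w(1+\eta_0)$, truncated to relative precision $2j$, and double $j$. When $j\ge\nu$, take $\hat s_1=w(1+\eta)$. ∎

---

**Algorithm 1: Cartier Descent**

**Input:** A presentation $\Pi$ of class $c$ and size $N$.

**Output:** A presentation $\Pi'$ of class $c/p$, and an element $W\in R$.

1. Let $N_1=N+p+pa$ and $\nu>2N_1+4pg$, with $\nu=O(N+p\gamma)$. Compute $\hat s_1$ to relative precision $\nu$ by Lemma 6.
2. Compute $\hat s_2=\hat s_1\Pi_{21}/\Pi_{11}$ and $\hat t_j=\Pi_{1j}/\hat s_1$ for $j=1,2$.
3. Choose uniform polynomials $G_{ij},G'_{ij}\in\mathbb F[x]$ of degree less than $p$. For $i=1,2$, compute
$$\hat s_i'=C(G_{i1}\hat s_1+G_{i2}\hat s_2),\qquad \hat t_i'=C(G'_{i1}\hat t_1+G'_{i2}\hat t_2).$$
4. Set $\Pi'_{ij}=\lfloor\hat s'_i\hat t'_j\rfloor$ and $W=\lfloor(\hat s'_1)^p\,\hat t_1\rfloor$.
5. If an entry of $\Pi'$ is zero, or the norms of $\Pi'_{11}$ and $\Pi'_{22}$ are not coprime, go to Step 3.
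6. Complete $\Pi'$ to a presentation by Lemma 4, and return it with $W$.

---

**Theorem 1.** Algorithm 1 returns a separated presentation of class $c/p$ and size $N/p+2\gamma$ in $\tilde O(N+p\gamma)$ operations. For any factors $s,t$ of $\Pi$, there are factors $s',t'$ of $\Pi'$ with $W=(s_1')^pt_1$.

*Proof:* First treat all series as exact. We have $\hat s_i=s_i/z^p$ and $\hat t_j=t_jz^p$. By (2), $\hat s'_i=s'_i/z$ and $\hat t'_i=t'_iz$, where
$$s'_i=C(G_{i1}s_1+G_{i2}s_2)\in M_{c/p},\qquad t'_i=C(G'_{i1}t_1+G'_{i2}t_2)\in M_{-c/p}.$$
Thus $z$ cancels in Step 4. The products there are $s'_it'_j$ and $(s'_1)^pt_1$, and they lie in $R$.

The element $s'_i$ is uniform in the $\mathbb F$-span of the elements $C(x^ds_j)$ with $0\le d<p$. By (2), (4) and Lemma 3, these generate $M_{c/p}$. The same argument applies to $t'_i$. By (3),
$$\deg s'_i\le\frac{\max_j\deg s_j}p+\gamma,\qquad \deg t'_i\le\frac{\max_j\deg t_j}p+\gamma .$$
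The two maxima add up to at most $N$, which proves the size bound. By Lemma 5, the expected number of trials is at most two.

Now consider truncation. The arguments of $C$ in Step 3 have degree at most $N_1$, and their errors have degree at most $N_1-\nu$. By (3), the error in $\hat s'_i\hat t'_j$ has degree at most $(2N_1-\nu)/p+4g$. The error in $(\hat s'_1)^p\hat t_1$ has degree at most $2N_1-\nu+2pg$. Both bounds are negative, so Step 4 is exact by (1).

All series have length $O(N+p\gamma)$. Lemma 4 is applied with size $N/p+2\gamma$, so it also costs $\tilde O(N+p\gamma)$. ∎

After $j$ descent steps, the class is $c/p^j$ and the size is at most
$$N/p^j+4\gamma. \tag{6}$$
Repeated descent also determines the $p$th power that Lemma 6 left unknown.

**Lemma 7.** The factors of a presentation of size $N$ can be computed to relative precision $\nu$ in $\tilde O(N+\nu+p\gamma)$ operations.

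*Proof:* Take the least $\ell$ with $p^\ell>\max(N,\nu)$, and run Algorithm 1 a total of $\ell$ times. This gives presentations $\Pi^{(i)}$ and elements $W^{(i)}$, with $\Pi^{(0)}=\Pi$. Let $\psi_i=\Pi^{(i)}_{11}/W^{(i)}$. By Theorem 1, the factors can be scaled so that $s_1^{(i)}=\psi_i\,(s_1^{(i+1)})^p$. Hence
$$s_1=\big(s_1^{(\ell)}\big)^{p^\ell}\prod_{i<\ell}\psi_i^{p^i}.$$
To relative precision $\nu$, the first factor is a monomial $\alpha T^{p^\ell d}$. We compute the product to relative precision $\nu$. The integer $d$ is determined by $0\le\deg s_1\le N<p^\ell$, and the constant $\alpha$ only rescales the factors. Finally, $s_2,t_1,t_2$ follow from $s_1$ and $\Pi$. ∎

The correspondence behind Lemma 3 is classical Cartier descent [12], [14]. Several other ingredients also have predecessors. Lemma 4 adapts the field-norm method of Pornin and Prest [15] for the NTRU equation. Random generators of ideals, as in Lemma 5, were used by Khuri-Makdisi [16]. The digit-sum argument of Lemma 2 is in the style of Moreno and Moreno [17], and Pries and Weir [18] determined the ranks of the iterated Cartier operator on Hermitian curves. Fast algorithms for differential equations in characteristic $p$ were studied by Bostan and Schost [19]. The contribution of this section is to carry out the descent on a $2\times2$ description in quasi-linear time.

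## III. Decoding Hermitian Codes Based on Cartier Descent

We now reduce erasure decoding to a rounding problem in one module $M_c$, and solve that problem with Algorithm 1.

### A. Encoding

Let $\Omega\subseteq\mathbb F$ be a set of elements $\alpha$ for which $A(y)=B(\alpha)$ has $a$ roots in $\mathbb F$. Let $D$ be the given set of all $n=a|\Omega|$ points above $\Omega$. For $0\le m<n$, the one-point code is
$$\{(f(P))_{P\in D}:\ f\in R,\ \deg f\le m\},$$
and its designed distance is $n-m$. For the Hermitian code, $\Omega=\mathbb F_{q^2}$ and $n=q^3$.

Let $\chi=\prod_{\alpha\in\Omega}(x-\alpha)$. Evaluation identifies $R/\chi R$ with $\mathbb F^D$. Univariate evaluation or interpolation in each variable in turn computes this map and its inverse in $\tilde O(n)$ operations [4]. The interpolant of a vector has degree less than $n+2g$.

### B. The Key Equation

Let $S\subseteq D$ be the set of received positions, with $|S|>m$. The case $S=D$ has just been treated, so assume $S\ne D$. Let $I$ be the ideal of functions vanishing on $S$, let $c$ be its class, and put $\Phi=\Phi_I$. Then $\deg\Phi=|S|$.

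Let $f$ be the transmitted function, and let $r$ interpolate the received word, with zeros in the erased positions. Then $r-f\in I$. With $w=r/\Phi$ and $\varepsilon=f/\Phi$, we obtain the key equation
$$w\equiv\varepsilon\pmod{M_c},\qquad\deg\varepsilon\le-1. \tag{7}$$

Let $\iota$ interpolate the vector that is $0$ on $S$ and $1$ on $D\setminus S$. Consider
$$\Pi=\begin{pmatrix}1-\iota&\chi\\ \iota(1-\iota)/\chi&\iota\end{pmatrix}
=\begin{pmatrix}\chi/\Phi\\ \iota/\Phi\end{pmatrix}\begin{pmatrix}(1-\iota)\Phi/\chi&\ \Phi\end{pmatrix}. \tag{8}$$
We have $\chi,\iota\in I$ and $(1-\iota)I\subseteq\chi R$. So the column has entries in $M_c$, and the row has entries in $M_{-c}$. With $U_1=U_2=1$, this is a presentation of class $c$ and size $n+4g$.

Its factor $t_2$ is $\Phi$, so Lemma 7 computes $\Phi$ up to a nonzero constant. We use the same constant throughout. It affects neither (7) nor the identity $f=\varepsilon\Phi$.

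### C. Small Presentations and Rounding

Put $\Gamma=11\gamma$, and let $\ell$ be the least integer with $p^\ell>\Gamma$.

**Lemma 8.** Small presentations of $c,pc,\dots,p^\ell c$ can be computed in $\tilde O(n+p\gamma)$ operations.

*Proof:* For fixed $p$, this is Lemma 12 in the Appendix. In the Hermitian case, let $P=(\alpha,\beta)\in D$, and consider the tangent line $\tau=y+\beta^q-\alpha^qx$. It satisfies $\tau^q+\tau=(x-\alpha)^{q+1}$, so its only zero is $P$. As $\deg\tau=q+1$, the class of $P$ is annihilated by $q+1$.

It follows that $(q+1)c=0$, and hence $p^{2h}c=q^2c=c$. Let $J$ be the least multiple of $2h$ with $p^{J-\ell}\ge n+4g$. Apply $J$ descent steps to (8). For $0\le i\le\ell$, the presentation after $J-i$ steps has class $p^ic$, and it is small by (6). ∎

For a small presentation of a class $c'$, with factors $s_j,t_j$, define
$$\operatorname{Red}(u)=u-\sum_{j=1}^2s_j\lfloor U_jt_ju\rfloor=\sum_{j=1}^2s_j\{U_jt_ju\}. \tag{9}$$
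The two expressions agree by (5).

**Lemma 9.** The following statements hold.

1. $\operatorname{Red}(u)\equiv u\pmod{M_{c'}}$ and $\deg\operatorname{Red}(u)\le6\gamma$.
2. If $u\equiv v\pmod{M_{c'}}$ and $\deg(v-\tilde v)<-\Gamma$, then $v=\tilde v+\operatorname{Red}(u-\tilde v)$.
3. Let $N\ge\Gamma$. If $\deg u\le N$ and $u$ is known to precision $N$, then $\operatorname{Red}(u)$ can be computed to precision $N$ in $\tilde O(N+p\gamma)$ operations.

*Proof:* Statement 1 follows from (1) and (9). The map $\operatorname{Red}$ is additive. It vanishes on $M_{c'}$, since $t_jM_{c'}\subseteq R$. It fixes every series of degree less than $-\Gamma$, since $\deg(U_jt_j)\le\Gamma$. Applying it to $u-\tilde v=(u-v)+(v-\tilde v)$ proves Statement 2.

For Statement 3, the unknown terms of $u$ do not affect $\lfloor U_jt_ju\rfloor$. The factors are needed only to relative precision $O(N)$, and Lemma 7 supplies them. ∎

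### D. The Decoding Algorithm

One application of $\operatorname{Red}$ solves (7) when $\deg\varepsilon<-\Gamma$. To reach the full designed distance, we raise (7) to successive $p$th powers until this condition holds. We then take $p$th roots, restoring the precision after each one by Lemma 9. Let $\operatorname{Red}_i$ be the map (9) for the small presentation of $p^ic$.

---

**Algorithm 2: Erasure Decoding**

**Input:** The symbols $f(P)$ for $P\in S$, where $m<|S|<n$.

**Output:** The function $f$ and its codeword.

1. Compute $r$ and the presentation (8). Use Lemma 7 to compute $\Phi$ and $w=r/\Phi$ to precision $n+2p\Gamma$.
2. Compute the presentations of Lemma 8.
3. Compute $w_0=\operatorname{Red}_0(w)$ and $w_i=\operatorname{Red}_i(w_{i-1}^p)$ for $i=1,\dots,\ell$, all to precision $p\Gamma$.
4. Set $\tilde\varepsilon_\ell=0$. For $i=\ell,\dots,1$, truncate $\tilde\varepsilon_i+\operatorname{Red}_i(w_i-\tilde\varepsilon_i)$ to precision $p\Gamma$, and let $\tilde\varepsilon_{i-1}$ be the $p$th root of the result.
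5. Compute $\varepsilon=\tilde\varepsilon_0+\operatorname{Red}_0(w-\tilde\varepsilon_0)$ to precision $n+\Gamma$.
6. Return $f=\lfloor\varepsilon\Phi\rfloor$ and its values on $D$.

---

**Theorem 2.** Algorithm 2 corrects every pattern of fewer than $n-m$ erasures. Its cost is $n(\log n)^{O(1)}$ operations in $\mathbb F_{q^2}$ for every Hermitian code. For fixed $p$, its cost is $\tilde O(n+g)$ for every code of Section III-A.

*Proof:* By (7), Lemma 3 and Lemma 9, induction on $i$ gives
$$w_i\equiv\varepsilon^{p^i}\pmod{M_{p^ic}} .$$
We claim that $\deg(\varepsilon^{p^i}-\tilde\varepsilon_i)<-\Gamma$ for all $i$. This holds for $i=\ell$, because $\deg\varepsilon^{p^\ell}\le-p^\ell$.

Suppose that it holds for some $i\ge1$. By Lemma 9, the series truncated in Step 4 is exactly $\varepsilon^{p^i}$. Its truncation to precision $p\Gamma$ is the $p$th power of the truncation of $\varepsilon^{p^{i-1}}$ to precision $\Gamma$. This proves the claim for $i-1$.

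By Lemma 9 again, Step 5 computes $\varepsilon$. As $\deg\Phi<n$, the error in $\varepsilon\Phi$ has negative degree. So Step 6 returns $f$, by (1).

There are $O(\log\gamma)$ applications of Lemma 9. Every series has degree and precision $O(n+p\gamma)$. Together with Lemmas 7 and 8, this gives a total cost of $\tilde O(n+p\gamma)$. In the Hermitian case, $p\gamma\le q^2(q+1)\le2n$. For fixed $p$, we have $p\gamma=O(g)$. ∎

### E. Interpolation of Arbitrary Values

Arbitrary values on $S$ need not come from a function of degree less than $|S|$. The Riemann–Roch theorem guarantees an interpolant of degree at most $|S|+2g-1$. A variant of Algorithm 2 finds one.

**Theorem 3.** Given any $S\subseteq D$ and any values on $S$, an interpolant $f\in R$ with $\deg f\le|S|+2g-1$ can be computed within the cost of Theorem 2.

*Proof:* We may assume $\emptyset\ne S\ne D$. Define $r$, $w$ and $w_0$ as before, but now put
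$$w_i=\operatorname{Red}_i(x^{p-1}w_{i-1}^p),\qquad v_\ell=w_\ell,\qquad v_{i-1}=C(v_i).$$
By (2) and Lemma 3, descending induction gives $v_i\equiv w_i\pmod{M_{p^ic}}$. By (3), $\deg v_0\le2g-1+6\gamma/p^\ell<2g$. Hence $f=v_0\Phi$ lies in $r+I$ and has the required degree.

To find $f$, compute all $w_i$ to precision $2p\Gamma$. If $v_i$ is known to precision $\Gamma$, Lemma 9 gives it to precision $2p\Gamma$. Then (3) gives $v_{i-1}$ to precision $\Gamma$. We finish as in Steps 5 and 6. If the field was enlarged, we apply to the coefficients of $f$ a linear projection onto the original field. This preserves the values on $S$ and the degree bound. ∎

## IV. Comparison and Analysis

### A. Comparison with Decoders Based on Matrix Reduction

Let $\mu=\min(a,b)$. For fixed decoding parameters, the methods of [6]–[8] cost $\tilde O(\mu^{\omega-1}(n+g))$. The general versions [7], [8] handle erasures by puncturing the code. Table I lists this bound without charging for precomputation that depends on the erased positions. The norm–trace curve over $\mathbb F_{q^r}$ has $a=q^{r-1}$, $b=(q^r-1)/(q-1)$ and $n=q^{2r-1}\ge\gamma$.

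**Table I. Cost of erasure decoding**

| Curve | Matrix reduction | Algorithm 2 |
|---|---|---|
| Hermitian, any $p$ | $\tilde O(n^{(\omega+2)/3})$ | $\tilde O(n)$ |
| Norm–trace, fixed $p$ | $\tilde O(n^{1+(\omega-1)(r-1)/(2r-1)})$ | $\tilde O(n)$ |
| $A(y)=B(x)$, fixed $p$ | $\tilde O(\mu^{\omega-1}(n+g))$ | $\tilde O(n+g)$ |

In the Hermitian case, an $\mathbb F[x]$-basis of $I$ consists of $q$ functions of degree at least $|S|$. Its dense representation has on the order of $n^{4/3}$ coefficients when $|S|$ is proportional to $n$. Choosing another projection, as in [9], does not lower the rank, because the curve has gonality $q$. A presentation consists of only six functions.

### B. Comparison with Fast Encoders

The encoders of [4], [5] are quasi-linear on complete fibres. Theorems 2 and 3 allow an arbitrary subset of the positions, given as part of the input. They use more logarithmic factors and are randomized. Our comparison is asymptotic, and we make no claim about running times at practical lengths.

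### C. Comparison with Algorithms for Jacobians

Quasi-linear group laws are known for hyperelliptic curves [20]. For general curves, Khuri-Makdisi [16] obtained the exponent $\omega$ in the genus after precomputation. Abelard *et al.* [21] obtained the exponent $(\omega+1)/2$ for Riemann–Roch spaces on nodal plane curves. Theorem 4 applies to a smaller class of curves, but it reaches the exponent $1$ even when $a$ and $b$ both grow.

## V. Conclusion

Hermitian codes can be decoded from erasures up to the designed distance in quasi-linear expected time, in every characteristic. In fixed characteristic, the same holds for norm–trace codes, and the Jacobians of the curves $A(y)=B(x)$ have quasi-linear arithmetic. The method does not locate errors, and it does not treat erasure patterns beyond the designed distance. Quasi-linear algorithms for these two problems remain open, as does a deterministic version of Algorithm 1.

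## Appendix

Here $p$ is fixed, and the curve is any curve of Section II. Division by $p$ need not have a short period. We instead multiply the class by a power of $p$ on quotient curves of degree $p$, where this is cheap. We then return to the original curve by a relation that requires only division by $p$.

### A. Operations on Presentations

For a subspace $H\subseteq V$, the invariants of $H$ form the ring $R_H=\mathbb F[x,\prod_{v\in H}(y-v)]$. It is of the same type as $R$, with parameters $a/|H|$ and $\gamma_H=\gamma/|H|$. Sizes are always measured in the ring over which a presentation is taken.

**Lemma 10.** The following operations cost $\tilde O(N+\tilde N+\gamma_H)$, where $N$ and $\tilde N$ are the input sizes and $H\subset H'$ has index $p$.

1. From a presentation of $c$ over $R_H$, compute one of $-c$, of size $N$.
2. From presentations of $c$ and $\tilde c$ over $R_H$, compute one of $c+\tilde c$, of size $N+\tilde N$.
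3. From a presentation over $R_{H'}$, compute one of the extended class over $R_H$, of size $pN$.
4. From a separated presentation over $R_H$, compute one of the norm of its class over $R_{H'}$, of size $N$.

*Proof:* For 1, transpose the matrix.

For 2, the products $s_i\tilde s_j$ generate $M_{c+\tilde c}$, and the products $t_i\tilde t_j$ generate $M_{-c-\tilde c}$. Apply Lemmas 5 and 4 to their spans. The new entries are known linear combinations of the entries of $\Pi\otimes\tilde\Pi$.

For 3, keep the same data. Degrees are multiplied by $p$, and the genus of $R_H$ is at least $p$ times that of $R_{H'}$. So the bound on $U_1,U_2$ is preserved.

For 4, apply the relative norm $\mathcal N$ to each entry. The diagonal entries still have coprime norms to $\mathbb F[x]$, so Lemma 4 completes the presentation. For $I=(\Pi_{11},\Pi_{21})$, we have
$$(\mathcal N\Pi_{11},\mathcal N\Pi_{21})\subseteq\mathcal N(I),\qquad(1,\mathcal N(\Pi_{12}/\Pi_{11}))\subseteq\mathcal N(I)^{-1}.$$
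The product of the two left sides is the unit ideal. Hence both inclusions are equalities. ∎

**Lemma 11.** Suppose that $a=p$. A presentation of size $O(\gamma)$ can be replaced by a small separated presentation of the same class in $\tilde O(\gamma)$ operations.

*Proof:* The ideals $(\Pi_{11},\Pi_{21})=t_1M_c$ and $(\Pi_{11},\Pi_{12})=s_1M_{-c}$ are $\mathbb F[x]$-modules of rank $p$, each with $2p$ known generators. A bounded number of extended gcds gives bases of degree $O(\gamma)$.

A polynomial matrix of bounded dimensions can be brought to weak Popov form, with given weights, in time quasi-linear in its weighted degree [22], [6]. With the weight $ai+bj$ for $x^iy^j$, this gives bases $t_1\sigma_1,\dots,t_1\sigma_p$ and $s_1\tau_1,\dots,s_1\tau_p$. Within each basis the degrees are distinct modulo $a$.

Each basis element therefore has the least degree that occurs in its module in its residue class modulo $a$. By Lemma 3, $\deg\sigma_i$ and $\deg\tau_j$ are less than $2g+a\le\gamma$. We compute $\sigma_i\tau_j=(t_1\sigma_i)(s_1\tau_j)/\Pi_{11}$, and then apply Lemmas 5 and 4. ∎

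### B. Reduction by Norm Relations

Let $c_H\in\mathrm{Cl}(R_H)$ denote the norm of $c\in\mathrm{Cl}(R)$. Suppose that $H''/H\cong\mathbb F_p^2$, and let $H_0,\dots,H_p$ be the subspaces strictly between $H$ and $H''$. After extension to $R_H$, we have
$$p\,c_H=c_{H_0}+\dots+c_{H_p}-c_{H''}. \tag{10}$$
Indeed, an extended norm is the sum of the conjugates. Each nonzero element of $\mathbb F_p^2$ lies on one line through the origin, while zero lies on all $p+1$ lines.

Such relations were used by Kani and Rosen [23] to decompose Jacobians, and in [24], [25] to compute in number fields. In our setting the factor $p$ in (10) is the characteristic, so Algorithm 1 removes it.

**Lemma 12.** Given a presentation of $c$ of size $N$ and an integer $0\le i=O(\log\gamma)$, one can compute a small presentation of $p^ic$ in $\tilde O(N+\gamma)$ operations.

*Proof:* Fix subspaces $V_1\subset\dots\subset V_h=V$ with $\dim V_j=j$. Let $\mathcal H_j$ be the set of hyperplanes of $V_j$. The only member of $\mathcal H_1$ is the zero subspace. Since $|\mathcal H_j|<2p^{j-1}$, we have
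$$\sum_{H\in\mathcal H_j}\gamma_H<2\gamma. \tag{11}$$
By (6), five descent steps turn a presentation of size at most $p^5\gamma_H$ over $R_H$ into a small separated one. The computation has three stages.

*Going down.* Apply $J=\lceil\log_p(N+2)\rceil$ descent steps to the input. This gives a small separated presentation of $c/p^J$. Every $H'\in\mathcal H_{j+1}$ contains some $H\in\mathcal H_j$ with index $p$. The norm of a small separated presentation over $R_H$ has size at most $5p\gamma_{H'}$, and we apply five descent steps to it. For each $H\in\mathcal H_h$, we thus obtain a small separated presentation of $c_H/p^{J+5(h-1)}$.

*Multiplying.* For $H\in\mathcal H_h$, the ring $R_H$ has rank $p$ over $\mathbb F[x]$. Multiply the class by $p^{J+i+9(h-1)}$, using doubling and addition, with Lemma 11 after each operation. This takes $O(\log(N+\gamma))$ additions and gives a small separated presentation of $p^{i+4(h-1)}c_H$.

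*Going up.* For $j=h-1,\dots,1$ and $H\in\mathcal H_j$, we construct a small separated presentation of $p^{i+4(j-1)}c_H$. Apply (10) to the class $p^{i+4j}c$, with $H''=V_{j+1}$. The subspaces $H_0,\dots,H_p$ belong to $\mathcal H_{j+1}$, so their presentations are available. The term for $H''$ is obtained by taking the norm of the term for $H_0$.

Over $R_H$, the first $p+1$ terms have size at most $5\gamma_H$, and the last has size at most $5p\gamma_H$. Lemma 10 therefore gives a presentation of $p^{i+4j+1}c_H$ of size at most $(10p+5)\gamma_H\le p^5\gamma_H$. Five descent steps complete the construction. For $j=1$, the resulting class is $p^ic$.

The initial descent costs $\tilde O(N+\gamma)$. The work for each $H$ is $\gamma_H$ times a polylogarithmic factor. The bound follows from (11), since there are $h\le\log_2\gamma$ levels. ∎

### C. Arithmetic in the Jacobian

We keep the convention on the field size made after Lemma 5. Here it requires a constant field extension of degree at most $O(\log g)$, and the original class group embeds in the new one.

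**Theorem 4.** Let $p$ be fixed. Every $\mathbb F$-point of the Jacobian of $A(y)=B(x)$ has a small presentation, which consists of $O(g)$ field elements. With this representation, addition, negation and equality testing cost $\tilde O(g)$ operations.

*Proof:* Choose an element of $M_c$ of least degree in each residue class modulo $a$. Cancellation of leading terms shows that these elements generate $M_c$. By Lemma 3, their degrees are less than $\gamma$. The same holds for $M_{-c}$, so Lemmas 5 and 4 give a small presentation.

Addition and negation follow from Lemmas 10 and 12. For equality, it suffices to test whether a small presentation has class zero. Compute $f=\lfloor s_1\rfloor$ by Lemma 7. We claim that the class is zero exactly when $f\ne0$ and
$$\Pi_{11}/f,\qquad\Pi_{12}/f,\qquad f\,\Pi_{21}/\Pi_{11}$$
all lie in $R$. If the class is zero, then $f=s_1$, and these quotients are $t_1,t_2,s_2\in R$. Conversely, if they lie in $R$, then together with $f$ they factor $\Pi$ over $M_0=R$, so the class is zero. Each membership is tested by one division and one multiplication, using Lemma 1. ∎
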